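\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}

\title[On the completion of the Weil hermitian form]
{On the completion of the Weil hermitian form: \\ a short proof of Suzuki's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki showed that, under the Riemann hypothesis, the Fourier transform identifies
the Hilbert space of the Weil hermitian form with a model space, and hence with a de Branges space.
We derive this theorem directly from the Hadamard product of the xi-function
and Cauchy's formula in the Hardy space.
The same partial fraction identity also yields Suzuki's criterion for the Riemann hypothesis
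by equalities of norms, without Weil's explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

The Weil hermitian form is built from the zeros of
\[
A(z):=\xi(1/2-iz), \qquad
\xi(s):=\tfrac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]
We write $\Gamma$ for the set of distinct zeros of $A$ and $m_\gamma$ for the order of the zero $\gamma$,
so that the Riemann hypothesis (RH) reads $\Gamma\subset\R$. We put
\[
\widehat{\psi}(z)=(\mathsf{F}\psi)(z):=\int_{-\infty}^{\infty}\psi(x)e^{izx}\,dx,
\qquad F^\sharp(z):=\overline{F(\bar z)}.
\]
Since $A$ is even, the form attached to the Weil distribution \cite{We52} can be written as
\begin{equation}\label{EQ_101}
\langle\psi_1,\psi_2\rangle_W
=\sum_{\gamma\in\Gamma}m_\gamma\,\widehat{\psi_1}(\gamma)\,(\widehat{\psi_2})^\sharp(\gamma),
\qquad \psi_1,\psi_2\in C_c^\infty(\R).
\end{equation}

Under the RH this form is nonnegative, and the Cauchy sequences in $C_c^\infty(\R)$,
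taken modulo null sequences, make up a Hilbert space $\mathcal{H}_W$.
The series $\sum m_\gamma|\widehat\psi(\gamma)|^2$ then also defines
$\langle\psi,\psi\rangle_W\in[0,\infty]$ for every $\psi\in L^2(\R)$ with continuous Fourier transform.
If test functions $\psi_n$ satisfy $\langle\psi-\psi_n,\psi-\psi_n\rangle_W\to0$,
they form a Cauchy sequence whose class depends only on $\psi$.
As in the proof of \cite[Theorem 5.5]{Su25}, this is the class $[\psi]$ represented by $\psi$.

Following Lagarias \cite{La06}, we consider
\[
E(z):=\xi(1/2-iz)+\xi'(1/2-iz), \qquad \Theta(z):=E^\sharp(z)/E(z).
\]
The de Branges space $\mathcal{H}(E)$ and the model space $\mathcal{K}(\Theta)$
are recalled in Section \ref{section_2}.
Our purpose is to give a short proof of the main theorem of Suzuki \cite[Theorem 1.1]{Su25}.

\begin{theorem}\label{thm_1}
Assume the RH. Then $E$ is a Hermite--Biehler function, $\Theta$ is inner,
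and $\mathcal{H}(E)=E\,\mathcal{K}(\Theta)$.
For each $F\in\mathcal{K}(\Theta)$, the function $\psi_F:=\mathsf{F}^{-1}F$ represents a class in $\mathcal{H}_W$.
The map $F\mapsto[\psi_F]$ is a linear bijection of $\mathcal{K}(\Theta)$ onto $\mathcal{H}_W$, and
\begin{equation}\label{EQ_102}
\Vert EF\Vert_{\mathcal{H}(E)}^2=\Vert F\Vert_{\mathcal{K}(\Theta)}^2
=\pi\langle\psi_F,\psi_F\rangle_W=\pi\langle[\psi_F],[\psi_F]\rangle_W .
\end{equation}
\end{theorem}

The zeros are not assumed to be simple. The proof is given in Section \ref{section_4}.

The original proof compares both spaces with a space of sequences on $\Gamma$.
For $\mathcal{K}(\Theta)$, it starts from \cite[Theorem 1]{La06},
shows that $A\notin\mathcal{H}(E)$ by means of Stirling's formula,
and then applies the basis theorem of de Branges \cite[Theorem 22]{dB68}
and Clark's theorem in the form \cite[Theorem 2.1]{MaPo05}; see \cite[Proposition 3.2]{Su23}.
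For $\mathcal{H}_W$, it passes to the screw function of \cite{Su22}
and applies the spectral theory of Kre\u{\i}n and Langer \cite{KrLa14}.
The later account \cite[Section 2.3]{Su26a} quotes both comparisons,
and \cite[Section 1.3]{Su26b} adapts that account.
The description of $\mathcal{H}_W$ by sequences also appears in \cite{TL26},
which refers to \cite{Su25} for the de Branges space.

We keep the space of sequences but use none of these results.
We attach to each sequence an explicit meromorphic function that interpolates it on $\Gamma$.
A single identity, the difference of two values of $A'/A$,
shows both that $\Theta$ is inner and that these functions have the reproducing kernel of $\mathcal{K}(\Theta)$.
Hence there is no basis whose orthogonality or completeness must be checked,
no growth estimate, and no separate discussion of boundary values.
The screw function and its spectral theory are replaced by the dilation of one test function.

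The devices themselves are classical.
The comparison of kernels is the usual way to treat the normalized Cauchy transform
in the theory of Clark \cite{Cl72}; see Sarason \cite[Chapter III]{Sa94}.
Our interpolation series is, up to a factor, that of \cite[(3.8)]{Su25} and \cite[(1.19)]{Su26b},
and kernels are compared for subspaces of $\mathcal{H}(E)$ in \cite[Theorem 3.4]{Su26b}.
The positivity of $\Re(\xi'/\xi)$ also underlies \cite[Theorem 1]{La06}.
The dilation is a smooth form of Bohr's mean value, which isolates one frequency.
What we contribute is a complete proof of Theorem \ref{thm_1} that needs nothing beyond these computations.
\medskip

The same identity also gives the second main result of \cite{Su25}. For $t>0$, let
\begin{equation}\label{EQ_103}
\begin{aligned}
\mathfrak{P}_t(z)
&:=\frac{4(e^{t/2}-1)}{1+2iz}+\frac{4(e^{-t/2}-1)}{1-2iz}\\
&\quad+\frac{e^{-izt}-1}{iz}\,\frac{\zeta'}{\zeta}\Bigl(\frac12-iz\Bigr)
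+\sum_{n\le e^t}\frac{\Lambda(n)}{\sqrt n}\,\frac{e^{-iz(t-\log n)}-1}{iz}\\
&\quad-\frac{1}{2iz}\Bigl[\frac{\Gamma'}{\Gamma}\Bigl(\frac14-\frac{iz}{2}\Bigr)
-\frac{\Gamma'}{\Gamma}\Bigl(\frac14\Bigr)\Bigr]\\
&\quad-\frac{e^{-t/2}}{2iz}\Bigl[\Phi\bigl(e^{-2t},1,\tfrac14-\tfrac{iz}{2}\bigr)
-\Phi\bigl(e^{-2t},1,\tfrac14\bigr)\Bigr],
\end{aligned}
\end{equation}
where $\Lambda$ is the von Mangoldt function and $\Phi(x,1,a)=\sum_{n\ge0}x^n/(n+a)$.
We set $\mathfrak{P}_0:=0$ and $\mathfrak{P}_{-t}(z):=\mathfrak{P}_t(-z)$.
For $t\in\R$ and $\psi\in C_c^\infty(\R)$, we put
\[
\mathfrak{S}_t(z):=\frac{i(1+\Theta^\sharp(z))}{2}\,\mathfrak{P}_t(z),\qquad
\widehat{\mathcal{P}_{D\psi}}(z):=\int_{-\infty}^{\infty}\mathfrak{S}_t^\sharp(z)\,i\psi'(t)\,dt .
\]

\begin{theorem}\label{thm_2}
The RH implies that
\begin{equation}\label{EQ_104}
\Vert\widehat{\mathcal{P}_{D\psi}}\Vert_{L^2(\R)}^2=\pi\langle\psi,\psi\rangle_W
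\end{equation}
for every $\psi\in C_c^\infty(\R)$.
Conversely, there is a countable subset of $C_c^\infty(0,\infty)$ such that
the validity of \eqref{EQ_104} on this subset implies the RH.
\end{theorem}

This is \cite[Theorem 1.4]{Su25} with one correction.
There, $\mathfrak{S}_t$ is extended evenly to $t<0$,
which would make the left-hand side of \eqref{EQ_104} vanish for every even $\psi$.
The extension above is the one that the computations of \cite{Su25} require.
The two conventions agree for $\psi\in C_c^\infty(0,\infty)$.

Machine-checked proofs of the RH have recently been announced; see \cite{TL26} for an account.
Nothing below depends on them.
\medskip

Section \ref{section_2} lists the textbook facts that we use.
Section \ref{section_3} contains the partial fraction identity and the interpolation series.
We prove Theorem \ref{thm_1} in Section \ref{section_4} and Theorem \ref{thm_2} in Section \ref{section_5}.

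\section{Review of standard facts}\label{section_2}

\subsection{The xi-function}
We refer to \cite[Chapter II]{Tit86}.
The function $A$ is even and entire of order one, with $A^\sharp=A$ and $A(0)\ne0$.
It has infinitely many zeros, all in the strip $|\Im z|\le1/2$.
Hadamard's theorem gives, for some constant $b$,
\begin{equation}\label{EQ_201}
\sum_{\gamma\in\Gamma}\frac{m_\gamma}{|\gamma|^2}<\infty,\qquad
\frac{A'(z)}{A(z)}=b+\sum_{\gamma\in\Gamma}m_\gamma\Bigl(\frac1{z-\gamma}+\frac1\gamma\Bigr).
\end{equation}
We denote by $\ell^2$ the Hilbert space of sequences $c=(c_\gamma)_{\gamma\in\Gamma}$ with the inner product
$\langle c,d\rangle=\sum m_\gamma c_\gamma\overline{d_\gamma}$.
If $\psi\in C_c^\infty(\R)$, integration by parts gives $\widehat\psi(z)\ll|z|^{-1}$ in the strip,
so $\widehat\psi|_\Gamma\in\ell^2$.

\subsection{Model spaces}
The Hardy space $H^2=\mathsf{F}(L^2(0,\infty))$ of the upper half-plane $\C_+$
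is a closed subspace of $L^2(\R)$.
Its orthogonal complement consists of the complex conjugates of its elements.
Cauchy's formula states that $f(w)=\langle f,C_w\rangle_{L^2}$ for $f\in H^2$ and $w\in\C_+$,
where $C_w(z):=1/(2\pi i(\bar w-z))$ belongs to $H^2$.

A bounded holomorphic function $\Theta$ on $\C_+$ is inner if $|\Theta|=1$ almost everywhere on $\R$.
Its model space is $\mathcal{K}(\Theta):=H^2\ominus\Theta H^2$, with the norm of $L^2(\R)$. Put
\begin{equation}\label{EQ_202}
k_w(z):=\frac{1-\Theta(z)\overline{\Theta(w)}}{2\pi i(\bar w-z)},\qquad z,w\in\C_+ .
\end{equation}
For $f\in H^2$, Cauchy's formula gives $\langle\Theta f,k_w\rangle_{L^2}=\Theta(w)f(w)-\Theta(w)f(w)=0$,
so $k_w\in\mathcal{K}(\Theta)$. It also gives
\begin{equation}\label{EQ_203}
\langle F,k_w\rangle_{L^2}=F(w),\qquad F\in\mathcal{K}(\Theta).
\end{equation}

\subsection{De Branges spaces}
An entire function $E$ is a Hermite--Biehler function if $|E^\sharp|<|E|$ on $\C_+$.
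The space $\mathcal{H}(E)$ consists of the entire functions $G$ with $G/E\in H^2$ and $G^\sharp/E\in H^2$,
and its norm is $\Vert G/E\Vert_{L^2}$.
For such $G$ and $\Theta=E^\sharp/E$, the function $\overline{\Theta}\,G/E=\overline{G^\sharp/E}$ on $\R$
is orthogonal to $H^2$. Thus
\begin{equation}\label{EQ_204}
\mathcal{H}(E)\subset E\,\mathcal{K}(\Theta).
\end{equation}

\section{Two unconditional lemmas}\label{section_3}

From now on, $E$ and $\Theta$ are the functions of the introduction. We put
\[
h(z):=\frac{\xi'}{\xi}\Bigl(\frac12-iz\Bigr)=\frac{iA'(z)}{A(z)},\qquad u(z):=\frac1{1+h(z)} .
\]
Since $A^\sharp=A$, we have
\begin{equation}\label{EQ_301}
h^\sharp=-h,\qquad E=A(1+h),\qquad E^\sharp=A(1-h),\qquad \Theta=\frac{1-h}{1+h}.
\end{equation}

\begin{lemma}\label{lem_301}
For $z,w\in\C\setminus\Gamma$,
\begin{equation}\label{EQ_302}
h(z)-h(w)=i(w-z)\sum_{\gamma\in\Gamma}\frac{m_\gamma}{(z-\gamma)(w-\gamma)} .
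\end{equation}
\end{lemma}

\begin{proof}
Subtract the expansion in \eqref{EQ_201} at $w$ from the one at $z$.
\end{proof}

\begin{lemma}\label{lem_302}
For $c\in\ell^2$, the formula
\begin{equation}\label{EQ_303}
(\mathsf{U}c)(z):=iu(z)\sum_{\gamma\in\Gamma}\frac{m_\gamma c_\gamma}{z-\gamma}
\end{equation}
defines a meromorphic function on $\C$ without real poles.
The product $E\,\mathsf{U}c$ is entire, and $(\mathsf{U}c)(\gamma)=c_\gamma$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{EQ_201} and the Cauchy--Schwarz inequality, the series defines a meromorphic function.
Its only possible poles are simple poles at the points $\gamma$, with residues $m_\gamma c_\gamma$.
Since $Eu=A$, the product $E\,\mathsf{U}c$ is entire.
Since $1+h$ has a simple pole at $\gamma$ with residue $im_\gamma$, we get $(\mathsf{U}c)(\gamma)=c_\gamma$.
On $\R\setminus\Gamma$ the function $h$ is purely imaginary, so $u$ has no pole there.
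\end{proof}

\section{Proof of Theorem \ref{thm_1}}\label{section_4}

In this section we assume the RH.

\subsection{The model space}

\begin{proposition}\label{prop_401}
The function $E$ is a Hermite--Biehler function, and $\Theta$ is inner.
The map $\mathsf{U}$ is a bijection of $\ell^2$ onto $\mathcal{K}(\Theta)$, and
$\Vert\mathsf{U}c\Vert_{L^2}^2=\pi\Vert c\Vert^2$.
\end{proposition}

\begin{proof}
Let $z,w\in\C_+$. As $\overline{h(w)}=-h(\bar w)$, Lemma \ref{lem_301} gives
\begin{equation}\label{EQ_401}
h(z)+\overline{h(w)}=i(\bar w-z)\sum_{\gamma\in\Gamma}\frac{m_\gamma}{(z-\gamma)(\bar w-\gamma)} .
\end{equation}
Every $\gamma$ is real, so the case $w=z$ reads $\Re h(z)=\Im z\sum m_\gamma|z-\gamma|^{-2}>0$.
Together with \eqref{EQ_301}, this proves the first sentence.

Define $v_w\in\ell^2$ by $(v_w)_\gamma:=\overline{iu(w)/(w-\gamma)}$, so that
\begin{equation}\label{EQ_402}
\langle c,v_w\rangle=(\mathsf{U}c)(w),\qquad c\in\ell^2 .
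\end{equation}
By \eqref{EQ_301}, we have
$1-\Theta(z)\overline{\Theta(w)}=2u(z)\overline{u(w)}\,\bigl(h(z)+\overline{h(w)}\bigr)$.
Hence \eqref{EQ_202}, \eqref{EQ_203} and \eqref{EQ_401} give
\begin{equation}\label{EQ_403}
\pi\langle k_w,k_z\rangle_{L^2}=\pi k_w(z)
=u(z)\overline{u(w)}\sum_{\gamma\in\Gamma}\frac{m_\gamma}{(z-\gamma)(\bar w-\gamma)}
=\langle v_w,v_z\rangle .
\end{equation}

The $k_w$ span a dense subspace of $\mathcal{K}(\Theta)$ by \eqref{EQ_203}.
The $v_w$ span a dense subspace of $\ell^2$: if $c$ is orthogonal to all of them,
then $\mathsf{U}c$ vanishes identically by \eqref{EQ_402}, and $c=0$ by Lemma \ref{lem_302}.
By \eqref{EQ_403}, the assignment $v_w\mapsto\pi k_w$ therefore extends to a linear bijection
$\mathsf{V}:\ell^2\to\mathcal{K}(\Theta)$ that multiplies inner products by $\pi$. Finally,
\[
(\mathsf{V}c)(w)=\langle\mathsf{V}c,k_w\rangle_{L^2}
=\pi^{-1}\langle\mathsf{V}c,\mathsf{V}v_w\rangle_{L^2}
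=\langle c,v_w\rangle=(\mathsf{U}c)(w),
\]
so $\mathsf{V}=\mathsf{U}$.
\end{proof}

\subsection{The completion}

\begin{lemma}\label{lem_402}
The map $\psi\mapsto\widehat\psi|_\Gamma$ on $C_c^\infty(\R)$ extends to a unitary operator
$\mathsf{S}:\mathcal{H}_W\to\ell^2$.
\end{lemma}

\begin{proof}
The map is isometric by \eqref{EQ_101}, so we need only show that its range is dense.
It suffices to approximate the indicator sequence $\mathbf{1}_\eta$ of each point $\eta\in\Gamma$.
Take $\phi\in C_c^\infty(\R)$ with $\widehat\phi(0)=1$, and put $\phi_n(x):=n^{-1}\phi(x/n)e^{-i\eta x}$.
Then $\widehat{\phi_n}(z)=\widehat\phi(n(z-\eta))$.
Since $|\widehat\phi(x)|\le\Vert\phi'\Vert_{L^1}/|x|$ for real $x\ne0$,
\[
\bigl\Vert\widehat{\phi_n}|_\Gamma-\mathbf{1}_\eta\bigr\Vert^2
\le\frac{\Vert\phi'\Vert_{L^1}^2}{n^2}\sum_{\gamma\ne\eta}\frac{m_\gamma}{(\gamma-\eta)^2}.
\]
The sum is finite by \eqref{EQ_201}, so the right-hand side tends to $0$.
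\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_1}]
Let $F\in\mathcal{K}(\Theta)$, and write $F=\mathsf{U}c$ by Proposition \ref{prop_401}.
By Lemma \ref{lem_302}, $\widehat{\psi_F}=F$ is continuous on $\R$ and $F|_\Gamma=c$.
Thus $\langle\psi_F,\psi_F\rangle_W=\Vert c\Vert^2$.
If $(\psi_n)$ is a Cauchy sequence in the class $\mathsf{S}^{-1}c$, then
\[
\langle\psi_F-\psi_n,\psi_F-\psi_n\rangle_W=\bigl\Vert c-\widehat{\psi_n}|_\Gamma\bigr\Vert^2\to0 .
\]
Hence $[\psi_F]$ exists and equals $\mathsf{S}^{-1}c$.
The map $F\mapsto[\psi_F]$ is therefore the bijection $\mathsf{S}^{-1}\mathsf{U}^{-1}$,
and the last three members of \eqref{EQ_102} all equal $\pi\Vert c\Vert^2$.

The function $EF=iA\sum m_\gamma c_\gamma/(z-\gamma)$ is entire, and
$(EF)^\sharp/E=-\mathsf{U}\bar c$ belongs to $H^2$.
So $EF\in\mathcal{H}(E)$, and its norm is $\Vert F\Vert_{L^2}$ by definition.
With \eqref{EQ_204}, this also gives $\mathcal{H}(E)=E\,\mathcal{K}(\Theta)$.
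\end{proof}

\begin{remark}
No arithmetic property of $\zeta(s)$ has been used.
With $E=A+iA'$ and the form \eqref{EQ_101}, the proof applies to any entire function $A=A^\sharp$
of order less than two whose zero set is a nonempty subset of $\R\setminus\{0\}$.
\end{remark}

\section{Proof of Theorem \ref{thm_2}}\label{section_5}

We no longer assume the RH.

\subsection{A series for $\mathfrak{P}_t(z)$}
For $t\ge0$, the next formula is \cite[Proposition 3.1]{Su25}, where it is derived from Weil's explicit formula.
We show that it is the inverse Laplace transform of \eqref{EQ_302}.
The screw function is treated in a similar way in \cite[Section 2]{Su22}.

\begin{proposition}\label{prop_501}
For every $t\in\R$, we have the identity of meromorphic functions
\begin{equation}\label{EQ_501}
\mathfrak{P}_t(z)=\sum_{\gamma\in\Gamma}m_\gamma\frac{e^{-i\gamma t}-1}{\gamma(z-\gamma)} .
\end{equation}
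\end{proposition}

\begin{proof}
By the symmetry $\gamma\mapsto-\gamma$, the series is unchanged under $(t,z)\mapsto(-t,-z)$.
We may thus suppose that $t\ge0$ and, by analytic continuation, fix $z$ with $\Im z>1/2$.
For $\Im w>\Im z$, write
\[
(\mathsf{L}p)(w):=\int_0^\infty p(t)e^{iwt}\,dt,\qquad
(\Delta f)(w):=\frac{f(z)-f(w)}{w(w-z)} .
\]
For $a\ne0$ with $\Im a\le1/2$, put
\[
p_a(t):=\frac{e^{-iat}-1}{a(z-a)},\qquad
r(t):=\frac{e^{-izt}-1}{iz}\,\mathbf{1}_{[0,\infty)}(t).
\]
Direct integration gives, for $y\ge0$,
\begin{equation}\label{EQ_502}
\mathsf{L}p_a=\frac{i}{w(z-a)(w-a)}=\Delta\Bigl[\frac{i}{\,\cdot-a}\Bigr],\qquad
\mathsf{L}[r(\cdot-y)]=\frac{e^{iwy}}{w(w-z)} .
\end{equation}
The bound $|p_a(t)|\le2e^{t/2}/|a(z-a)|$ and the absolute convergence of
$\sum\Lambda(n)n^{-1/2+iw}=-(\zeta'/\zeta)(1/2-iw)$ justify the termwise integrations below.
By \eqref{EQ_302} and \eqref{EQ_502}, the right-hand side $\sum m_\gamma p_\gamma(t)$ of \eqref{EQ_501}
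has the transform $\Delta h$.

For $a_n:=-i(2n+1/2)$, we have
\[
p_{a_n}(t)=\frac{e^{-(2n+1/2)t}-1}{2iz}
\Bigl(\frac1{n+\frac14-\frac{iz}2}-\frac1{n+\frac14}\Bigr).
\]
We insert the expansion
$(\Gamma'/\Gamma)(s)=\Gamma'(1)-\sum_{n\ge0}\bigl(\frac1{n+s}-\frac1{n+1}\bigr)$
into \eqref{EQ_103} and into the logarithmic derivative of $\xi$. With a constant $C$, this gives
\begin{align*}
\mathfrak{P}_t(z)&=p_{i/2}(t)+p_{-i/2}(t)-\sum_{n\ge0}p_{a_n}(t)\\
&\qquad+\Bigl[r(t)\frac{\zeta'}{\zeta}\Bigl(\frac12-iz\Bigr)
+\sum_{n\ge1}\frac{\Lambda(n)}{\sqrt n}\,r(t-\log n)\Bigr],\\
h(w)&=\frac{i}{w-i/2}+\frac{i}{w+i/2}-\sum_{n\ge0}\Bigl(\frac{i}{w-a_n}-\frac1{2n+2}\Bigr)
+\frac{\zeta'}{\zeta}\Bigl(\frac12-iw\Bigr)+C .
\end{align*}
By \eqref{EQ_502}, applying $\mathsf{L}$ to each of the four terms of the first formula
gives $\Delta$ of the corresponding term of the second, since $\Delta$ annihilates constants.
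Hence $t\mapsto\mathfrak{P}_t(z)$ also has the transform $\Delta h$.
Both sides of \eqref{EQ_501} are continuous in $t$, so they agree by the uniqueness of the Laplace transform.
\end{proof}

\subsection{The two implications}

\begin{proof}[Proof of Theorem \ref{thm_2}]
We have $(1+\Theta)/2=u$. By \eqref{EQ_501} and the symmetry $\gamma\mapsto\bar\gamma$,
\[
\mathfrak{S}_t^\sharp(z)=-iu(z)\sum_{\gamma\in\Gamma}m_\gamma\frac{e^{i\gamma t}-1}{\gamma(z-\gamma)} .
\]
For $z\in\R\setminus\Gamma$, the series converges locally uniformly in $t$.
Integrating each term by parts against $i\psi'(t)$, we find that
\[
\widehat{\mathcal{P}_{D\psi}}=-\mathsf{U}\bigl(\widehat\psi|_\Gamma\bigr).
\]
Under the RH, equality \eqref{EQ_104} now follows from Proposition \ref{prop_401}.

For the converse, we use a standard argument for Weil's criterion.
Fix a real $\phi\in C_c^\infty(0,\infty)$ with $\widehat\phi(0)=1$.
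Suppose that \eqref{EQ_104} holds for the countably many functions
\[
\psi(x)=n\phi(nx)\pm n\phi(n(x-t)),\qquad n=1,2,\dots,\quad t\in\mathbb{Q},\ t\ge0 .
\]
For fixed $n$, put
\[
b_\gamma:=m_\gamma\,\widehat\phi(\gamma/n)\,\widehat\phi(-\gamma/n),\qquad
f(t):=\sum_{\gamma\in\Gamma}b_\gamma e^{-i\gamma t}.
\]
Then $b_{-\gamma}=b_\gamma$ and $\sum|b_\gamma|<\infty$, and $f$ is continuous.
By \eqref{EQ_101}, we have $\langle\psi,\psi\rangle_W=2f(0)\pm2f(t)$.
Both numbers are nonnegative by \eqref{EQ_104}.
Hence $|f(t)|\le f(0)$ for all rational $t\ge0$, and so for all $t\ge0$.
It follows that $\mathsf{L}f$ is holomorphic in $\C_+$. On the other hand,
\[
(\mathsf{L}f)(w)=\sum_{\gamma\in\Gamma}\frac{ib_\gamma}{w-\gamma}\qquad(\Im w>1/2),
\]
and the right-hand side is meromorphic in $\C$.
Thus $b_\gamma=0$ for every $\gamma\in\Gamma\cap\C_+$ and every $n$.
But $b_\gamma\to m_\gamma\ne0$ as $n\to\infty$, so $\Gamma\cap\C_+$ is empty.
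Since $\Gamma$ is stable under conjugation, the RH holds.
\end{proof}

\end{document}
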